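\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\pM}{\partial M}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{The Exact Holonomy Group of the Coulomb Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gryc proved that, under Dirichlet boundary conditions, the restricted holonomy
group of the Coulomb connection is dense in the identity component of the gauge
group, provided the bundle is a product over a Euclidean domain and the boundary
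data are those of the flat connection. We determine the holonomy group itself,
for every principal bundle with compact connected semisimple structure group over
every compact connected manifold with boundary of dimension $n\ge2$, and for all
smooth boundary data. In the $C^\infty$ category any two connections are joined
by a horizontal path, so the holonomy group is the entire gauge group. For
connections of Sobolev class $k$ we give a necessary and sufficient condition for
such a path to exist. The holonomy group is then always dense and never closed;
at a smooth connection it lies strictly between the gauge groups of class $k+3$
and $k+2$. Over a closed manifold it is exactly the gauge group of class $k+2$,
which sharpens the density theorem of Narasimhan and Ramadas.
\end{abstract}

\section{Introduction}
The gauge group $\GG$ acts on the space of connections of a principal bundle,
and the $L^2$ orthogonal complements of its orbits are the horizontal spaces of
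the \emph{Coulomb connection}. A path $A(t)$ is horizontal when it obeys the
Gauss law $d_A^*\dot A=0$. The holonomy group $\Hol(A)$ consists of the gauge
transformations $g$ for which $A\cdot g$ can be reached from $A$ by such a path.
Its size measures the failure of the Coulomb condition to fix a gauge.

Narasimhan and Ramadas \cite{NR} showed that for $S^3\times SU(2)\to S^3$ the
restricted holonomy group is dense in the identity component of $\GG$. Gryc
\cite{G3,G} studied manifolds with boundary, using the Dirichlet conditions of
Marini \cite{Ma}. He found that the curvature at a single connection never spans
a dense subspace of the gauge algebra, because its values satisfy a boundary
condition involving the mean curvature. He nevertheless proved density of the
restricted holonomy group for the product bundle over a bounded domain of
$\mathbb R^n$, based at the flat connection \cite[Theorem 18]{G}. We know of no
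later improvement. These results leave open whether density holds in general,
and which gauge transformations actually occur as holonomies. We answer both
questions.

Let $\CC^k$ be the space of $H^k$ connections with fixed smooth Dirichlet data,
and $\GG^{k+1}$ the group of $H^{k+1}$ gauge transformations equal to the
identity on $\pM$. Let $\FF^k$ be the space of sections of the adjoint bundle
that are finite sums
\[
f=\phi_0+\sum_i\nabla_{V_i}\phi_i,\qquad \phi_0,\phi_i\in H^{k+1},\quad
V_i\text{ smooth and tangent to }\pM,
\]
and whose normal derivative lies in $H^{k-1/2}(\pM)$. It satisfies
$H^{k+1}\subsetneq\FF^k\subsetneq H^k$.

\begin{theorem*}
Let $M$ be a compact connected Riemannian manifold of dimension $n\ge2$ with
nonempty boundary, let $P\to M$ be any principal bundle with compact connected
semisimple structure group, and let $k>n/2+1$ be an integer. Two connections
$A,A'\in\CC^k$ are joined by a horizontal path if and only if
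\[
d_A^*(A'-A)\in\FF^k .
\]
Any two smooth connections in $\CC^k$ are joined by a horizontal path that is
smooth on $[0,1]\times M$.
\end{theorem*}

This is Theorem \ref{main} of Section \ref{s:hol}. It has the following
consequence, proved there as Theorem \ref{hol}.

\begin{theorem*}
For every $A\in\CC^k$,
\[
\Hol(A)=\{g\in\GG^{k+1}: d_A^*(g^{-1}\nabla_Ag)\in\FF^k\}.
\]
This is a proper dense subgroup of $\GG^{k+1}$, and the restricted holonomy group
is a proper dense subgroup of the identity component. If $A$ is smooth, then
$\GG^{k+3}\subsetneq\Hol(A)\subsetneq\GG^{k+2}$. In the $C^\infty$ category the
holonomy group is the whole gauge group.
\end{theorem*}

Section \ref{s:closed} treats closed manifolds, where $\FF^k$ becomes $H^k$ and
the holonomy group at a smooth generic connection is exactly $\GG^{k+2}$.

Several ideas come from earlier work. From \cite{G} we take the boundary identity
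\eqref{Tid}, the use of orthogonal coordinates and integration along coordinate
lines to build horizontal forms, and the use of one further bracket to remove the
boundary obstruction. (For a general theory of solving divergence-type equations
along curves see \cite{IMOT}.) The usual infinite-dimensional Chow--Rashevskii
theorems give only dense orbits \cite{KM}. Arguill\`ere \cite{Ar} obtains exact
controllability on a Banach manifold when each tangent vector is a sum of
brackets of finitely many fixed horizontal fields with one free field; see also
\cite{AC} for diffeomorphism groups. His hypothesis fails on $\CC^k$, but
Proposition \ref{linear} is a statement of that kind on a smaller space. The main
work is to find this space and to prove the proposition without loss of
derivatives. We then construct paths by a direct iteration, which covers the
Sobolev and smooth categories together.

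\section{Background and Notation}
\subsection{The Geometric Setting}
Until Section \ref{s:closed}, $M$, $P$ and $k$ are as in the first theorem above.
The structure group $K$ is viewed as a matrix group, its Lie algebra is $\kk$,
and $\kk_P$ is the adjoint bundle. Fix a basis $\{e_i\}$ of $\kk$, orthonormal
for minus the Killing form. The Casimir identity reads
\begin{equation}\label{cas}
-\sum_i[e_i,[e_i,u]]=u,\qquad u\in\kk .
\end{equation}
For $\kk_P$-valued $1$-forms put $[a\cdot b]=\sum g^{ij}[a_i,b_j]$. This product
is antisymmetric, and
\begin{equation}\label{shift}
d_{A+a}^*b=d_A^*b-[a\cdot b].
\end{equation}
Gauge transformations act by $A\cdot g=A+g^{-1}\nabla_Ag$, and
\begin{equation}\label{equiv}
(A+a)\cdot g=A\cdot g+\Ad(g^{-1})a,\qquad
d^*_{A\cdot g}\Ad(g^{-1})a=\Ad(g^{-1})d_A^*a .
\end{equation}

\subsection{Dirichlet Conditions and Sobolev Spaces}
A $1$-form is \emph{Dirichlet} if its pullback to $\pM$ vanishes. Write $H^l$ for
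Sobolev sections of whichever bundle is at hand, and $H^l_{Dir}$ for the
Dirichlet $\kk_P$-valued $1$-forms of class $H^l$. Then $\CC^k=A_0+H^k_{Dir}$ for
an arbitrary fixed smooth connection $A_0$. We use standard trace theorems,
Dirichlet and Neumann regularity for connection Laplacians, and the estimate
\begin{equation}\label{moser}
\|uv\|_{H^s}\le C_s(\|u\|_{L^\infty}\|v\|_{H^s}+\|u\|_{H^s}\|v\|_{L^\infty});
\end{equation}
see \cite{Ta}. Note that $H^{k-1}\subset L^\infty$.

The integer $k$ is fixed, and $l$ ranges over the integers $\ge k$. Our spaces
come in scales indexed by $l$. A linear map between scales is \emph{regular} if
it is defined at level $k$ and restricts to a bounded map at every level $l$. A
bilinear map $Q$ is \emph{tame} if for every $l$
\[
\|Q(a,b)\|_l\le C_l(\|a\|_k\|b\|_l+\|a\|_l\|b\|_k).
\]

\subsection{The Quotient and Horizontal Paths}
By \cite[Section 2]{G}, $\GG^{k+1}$ is a Hilbert Lie group, the map
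$\CC^k\to\CC^k/\GG^{k+1}$ is a principal bundle, and for every $A\in\CC^k$ the
operator $\Delta_A=d_A^*d_A:H^{k+1}\cap H^1_0\to H^{k-1}$ has a bounded inverse
$G_A$. A \emph{horizontal path} is a piecewise $C^1$ path in $\CC^k$ with
$d_A^*\dot A=0$. Write $A\sim A'$ if there is one from $A$ to $A'$. This is a
gauge invariant equivalence relation, and $\Hol(A)=\{g:A\cdot g\sim A\}$. The
restricted group $\Hol^0(A)$ comes from the null-homotopic loops in the quotient.

A smooth path $A(t)$ has the horizontal lift $A(t)\cdot g(t)$, where $g$ solves
the linear equation $\dot g=-(G_Ad_A^*\dot A)g$ with $g(0)=e$. Hence
\begin{equation}\label{lift}
\text{for all }A,B\in\CC^k\text{ there is }g\in\GG^{k+1}
\text{ with }A\sim B\cdot g .
\end{equation}

\section{The Coulomb Connection and Its Holonomy}
Fix a smooth connection $B\in\CC^k$, and let $\nabla$, $d$, $d^*$, $\Delta$, $G$
refer to $B$. Put
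\[
W=dG:H^{l-1}\to H^l_{Dir},\qquad \Pi=1-Wd^*,
\]
so that $d^*W=1$. Define, with their graph norms,
\[
N^l=\{a\in H^l_{Dir}:d^*a=0\},\qquad D^l=\{a\in H^l_{Dir}:d^*a\in H^l\}.
\]
Elements of $N^l$ are called \emph{horizontal forms}, and $\Pi$ projects
$H^l_{Dir}$ onto $N^l$. By \eqref{shift}, a path $B+a(t)$ is horizontal exactly
when
\begin{equation}\label{gauss}
d^*\dot a=[a\cdot\dot a].
\end{equation}

\subsection{The Space $\FF^k$ and the Image of the Curvature}
Let $\nu$ be the inward unit normal. Let $\kappa$ be the normal logarithmic
derivative of the area element of the hypersurfaces parallel to $\pM$; it is
$n-1$ times the mean curvature. Set
\[
Tf=(\nabla_\nu f+2\kappa f)|_{\pM}.
\]
For $a,b\in H^k_{Dir}$ we have Gryc's identity
\begin{equation}\label{Tid}
T[a\cdot b]=-[d^*a,b(\nu)]-[a(\nu),d^*b].
\end{equation}
Indeed, in boundary normal coordinates $[a\cdot b]=[a_n,b_n]+O(x_n^2)$, and
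$\nabla_\nu a_n=-d^*a-\kappa a_n$ on $\pM$, and likewise for $b$.

Fix finitely many generators $V_i$, $i\ge1$, of the $C^\infty(M)$-module of
smooth vector fields tangent to $\pM$.

\begin{definition}
$\FF^l$ is the space of sections $f=\phi_0+\sum_i\nabla_{V_i}\phi_i$ of $\kk_P$
with all $\phi_i\in H^{l+1}$ and $Tf\in H^{l-1/2}(\pM)$. Further,
\[
X^l=\{\Phi=(\phi_i)_{i\ge0}:\ \phi_i\in H^{l+1},\
\nabla_\nu\phi_i=0\text{ on }\pM\text{ for }i\ge1\},
\]
and $\pi\Phi=\phi_0+\sum_i\nabla_{V_i}\phi_i$.
\end{definition}

The space $\FF^l$ depends neither on the generators nor on $B$, and it agrees
with the space described in the introduction.

\begin{lemma}\label{crit}
For $f\in H^l$ the following are equivalent:
\begin{enumerate}
\item[(a)] $f\in\FF^l$;
\item[(b)] $Tf\in H^{l-1/2}(\pM)$ and $\Delta f=w_0+\sum_i\nabla_{V_i}w_i$ with
all $w_i\in H^{l-1}$;
\item[(c)] $f=\pi\Phi$ for some $\Phi\in X^l$.
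\end{enumerate}
Given (b), one can take $\Phi$ to be a regular linear function of the data
$(f,(w_i),Tf)$, measured in $H^l$, $H^{l-1}$ and $H^{l-1/2}(\pM)$ respectively.
\end{lemma}
\begin{proof}
The commutator $[\Delta,\nabla_{V_i}]$ has order at most two, so (a) implies (b).
If $\nabla_\nu\phi=0$ on $\pM$, then
$\nabla_\nu\nabla_{V_i}\phi=[\nabla_\nu,\nabla_{V_i}]\phi$ there, and this
commutator has order one. So (c) implies (a).

Assume (b). For $i\ge1$ let $\phi_i\in H^{l+1}$ solve $(\Delta+1)\phi_i=w_i$ with
$\nabla_\nu\phi_i=0$, and put $\phi_0=f-\sum\nabla_{V_i}\phi_i\in H^l$. Then
\[
\Delta\phi_0=w_0+\sum_i\big(\nabla_{V_i}\phi_i-[\Delta,\nabla_{V_i}]\phi_i\big)
\in H^{l-1},\qquad \nabla_\nu\phi_0\in H^{l-1/2}(\pM).
\]
Neumann regularity gives $\phi_0\in H^{l+1}$, with the required estimate.
\end{proof}

Give $\FF^k$ the quotient norm from $X^k$. It is a Banach space, and
$H^{k+1}\subset\FF^k\subset H^k$ continuously. Both inclusions are strict: every
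$H^k$ section supported in the interior satisfies (b), while $T$ maps $H^k$ onto
$H^{k-3/2}(\pM)$.

\begin{lemma}\label{mult}
Every $H^{k+1}$ section $L$ of $\mathrm{End}(\kk_P)$ acts boundedly on $\FF^k$.
In particular so does $\Ad(g)$ for $g\in\GG^{k+1}$.
\end{lemma}
\begin{proof}
For $f\in\FF^k$ we have $\Delta(Lf)-L\Delta f\in H^{k-1}$,
$L\nabla_Vw=\nabla_V(Lw)-(\nabla_VL)w$, and $T(Lf)=LTf+(\nabla_\nu L)f$. So $Lf$
satisfies (b). Boundedness follows from the closed graph theorem.
\end{proof}

The curvature of the Coulomb connection at $B$ is $-2G[\alpha\cdot\beta]$
\cite{NR,G}. The next lemma explains why $\FF^k$ appears.

\begin{lemma}\label{prod}
There is a tame antisymmetric bilinear map $Q:D^l\times D^l\to X^l$ with
$\pi Q(a,b)=[a\cdot b]$.
\end{lemma}
\begin{proof}
We verify (b) for $f=[a\cdot b]$, with data that are tame bilinear functions of
$(a,b)$. For $f$ and $Tf$ this follows from \eqref{moser} and \eqref{Tid}, since
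$a,b,d^*a,d^*b\in H^l$.

With the summation convention,
$\nabla^j\nabla_ja_i=\nabla^j(da)_{ji}-\nabla_id^*a$ up to terms of order zero in
$a$. The product rule therefore gives
\[
\Delta[a\cdot b]=-\nabla^jY_j+w,\qquad Y_j=[(da)_{ji},b^i]+[a^i,(db)_{ji}].
\]
Each term of $w$ is a product, with smooth coefficients, of one of
$a,\nabla a,\nabla d^*a$ with one of $b,\nabla b,\nabla d^*b$. So $w\in H^{l-1}$
tamely, by \eqref{moser}.

If $u\in H^l$ vanishes on $\{x_n=0\}$, then
$u/x_n=\int_0^1(\partial_nu)(x',sx_n)\,ds$ has $H^{l-1}$ norm at most
$C\|u\|_{H^l}$. Using a partition of unity, we can thus write
$b=\sum b_r\theta_r$, where the $\theta_r$ are fixed smooth real Dirichlet
$1$-forms and the sections $b_r\in H^{l-1}$ depend regularly on $b$. Likewise
$da=\sum\omega_s\sigma_s$, with fixed smooth real $2$-forms $\sigma_s$ and
$\omega_s\in H^{l-1}$. The vector field dual to $\sigma_s(\cdot,\theta_r^\sharp)$
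is tangent to $\pM$, because $\theta_r^\sharp$ is normal there. The same applies
with $a$ and $b$ exchanged. Hence $Y^\sharp=\sum y_iV_i$ with $y_i\in H^{l-1}$
tame in $(a,b)$, and
$\nabla^jY_j=\sum(\nabla_{V_i}y_i+(\operatorname{div}V_i)y_i)$.

Lemma \ref{crit} now gives a tame map $Q$ with $\pi Q(a,b)=[a\cdot b]$. Replace
it by its antisymmetric part.
\end{proof}

Define $E^k=\{a\in H^k_{Dir}:d^*a\in\FF^k\}\subset D^k$, with the graph norm.

\begin{proposition}\label{nec}
If $a\in E^k$ and $B+a\sim B+a'$, then $a'\in E^k$.
\end{proposition}
\begin{proof}
Let $B+a(t)$ be a horizontal path from $B+a$ to $B+a'$. By \eqref{gauss},
$d^*\dot a$ is piecewise continuous in $H^k$. As $a(0)\in D^k$, the path is
piecewise $C^1$ in $D^k$. By Lemma \ref{prod}, $[a\cdot\dot a]$ is then piecewise
continuous in $\FF^k$. Integrate \eqref{gauss}.
\end{proof}

\subsection{Coordinates Reaching the Boundary}
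A \emph{box} is a chart from an open set of $M$ onto $(-4,4)^{n-1}\times[0,4)$ in
which $\pM=\{x_n=0\}$ and $g_{jn}=0$ for $j<n$. Its \emph{core} is
$[-1,1]^{n-1}\times[0,1]$. These are the Type B coordinates of \cite{G}, except
that we let them extend far into $M$.

\begin{lemma}\label{boxes}
Every point of $M$ is interior, relative to $M$, to the core of some box.
\end{lemma}
\begin{proof}
Take a shortest geodesic from $\pM$ to the point and prolong it slightly. (For a
boundary point take a short normal geodesic.) This is an embedded arc that meets
$\pM$ only at its initial point, and orthogonally. Reparametrize it as
$c:[0,5]\to M$, with the given point in $c([0,1))$.

Near the arc there is a smooth function $s$ such that $s=0$ on $\pM$,
$s(c(t))=t$, and $\operatorname{grad}s$ is tangent to $c$. To construct it, use a
function of the distance to $\pM$ near $c(0)$, and the parameter of the nearest
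point of $c$ elsewhere. These have the same $1$-jet along $c$, so they can be
patched. Flow a small coordinate cube of $\pM$ centered at $c(0)$ along
$\operatorname{grad}s/|\operatorname{grad}s|^2$. This gives a chart with $x_n=s$
in which $\partial_n$ is orthogonal to the level sets of $s$. Finally rescale
$x_1,\dots,x_{n-1}$.
\end{proof}

In a box, trivialize $P$ by parallel transport along the $x_n$-lines, so that
$\nabla_n=\partial_n$ and $\nabla_j=\partial_j+[B_j,\cdot\,]$ for $j<n$. Put
$\mu=\sqrt{\det(g_{ij})}$ and $\gamma=\mu^2/g_{nn}$. Since $\sqrt\gamma$ is the
area element of the level sets of $x_n$, we have
\begin{equation}\label{Tbox}
Tf=\gamma^{-1}\nabla_\nu(\gamma f).
\end{equation}
Say that a $1$-form $\alpha$ has \emph{components} $u^1,\dots,u^n$ if it is dual
to $\mu^{-1}\sum u^j\partial_j$. Then
\[
d^*\alpha=-\mu^{-1}\sum_j\nabla_ju^j,\qquad \alpha(\nu)=\gamma^{-1/2}u^n,
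\]
and $\alpha$ is Dirichlet if and only if $u^j=0$ on $\{x_n=0\}$ for all $j<n$.

Let $j<n$, and let $v$ be smooth, compactly supported in the box, and zero on
$\{x_n=0\}$. The form whose only nonzero components are
\begin{equation}\label{hor}
u^j=v,\qquad u^n=\int_{x_n}^4\nabla_jv\,ds
\end{equation}
is smooth, horizontal and compactly supported in the box. For $e\in\kk$ we make
two choices of $v$.
\begin{itemize}
\item Taking $v=x_ne$ on the core gives a form $\beta_{e,j}$.
\item Take $j=1$ and $v=\eta(x_n)w(x')$, where $\eta\in C_c^\infty(2,3)$ and
$\int\eta=1$. For $x_n\le2$ we get $u^n=\partial_1w+[\int\eta B_1\,dx_n,w]$.
Solving an ordinary differential equation in $x_1$ and cutting off, choose $w$
supported in $(-2,2)^{n-1}$ so that $u^n=e$ on the core. This gives a form
$\beta_e$, supported in $(-2,2)^{n-1}\times[0,3)$, which has only an $n$-th
component where $x_n\le2$.
\end{itemize}
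On the core, every smooth Dirichlet $\kk$-valued $1$-form is a combination of the
$\beta_{e_i,j}$ and $\beta_{e_i}$ with smooth real coefficients. Indeed its first
$n-1$ components are divisible by $x_n$.

\begin{lemma}\label{local}
Let $\phi_0,\dots,\phi_{n-1}\in H^{l+1}$ be supported in the core of a box, with
$\partial_n\phi_j=0$ on $\{x_n=0\}$. Put
$u=\phi_0+\sum_{j=1}^{n-1}\partial_j\phi_j$. There is $\alpha\in N^l$, depending
regularly on the $\phi_j$, such that on all of $M$
\[
[\beta_e\cdot\alpha]=\gamma^{-1}[e,u]\qquad\text{for every }e\in\kk .
\]
\end{lemma}
\begin{proof}
Let $s=-\partial_n\phi_0+\sum_{j=1}^{n-1}[B_j,\partial_n\phi_j]$. It lies in
$H^l$ and vanishes on $\{x_n=0\}$, and
\[
\partial_nu-\sum_{j=1}^{n-1}\nabla_j\partial_n\phi_j=-s .
\]
Solve $\nabla_1v=s$ with $v=0$ for $x_1\le-1$. Then $v$ is of class $H^l$ and
vanishes on $\{x_n=0\}$. Let $\zeta(x_1)$ be smooth, equal to $1$ for $x_1\le2$
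and to $0$ for $x_1\ge3$, and put $y=\int_{x_n}^4\zeta'v\,dx_n$. Let $\alpha$
have components
\[
u^1=\zeta v-\partial_n\phi_1,\qquad u^j=-\partial_n\phi_j\quad(1<j<n),\qquad
u^n=u+y .
\]
This form is Dirichlet, of class $H^l$, and supported in
$[-1,3]\times[-1,1]^{n-2}\times[0,1]$. It is horizontal because
$\sum\nabla_ju^j=-s+\zeta s+\zeta'v-\zeta'v=0$. On its support $\beta_e$ has only
an $n$-th component. That component equals $e$ on the support of $u$ and vanishes
on the support of $y$, which lies in $\{x_1\ge2\}$. Since $g_{jn}=0$ for $j<n$,
we get $[\beta_e\cdot\alpha]=\mu^{-2}g_{nn}[e,u]$.
\end{proof}

\subsection{The Generation of $\FF^k$}
\begin{proposition}\label{linear}
There are finitely many smooth horizontal forms $\beta_j$ and regular linear maps
$R_j,S_j:X^l\to N^l$ such that
\begin{equation}\label{gen}
\pi\Phi=\sum_j[\beta_j\cdot R_j\Phi]+\sum_j[\beta_j\cdot W[\beta_j\cdot S_j\Phi]].
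\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{boxes} there is a finite partition of unity $\{\chi\}$ such that
each $\chi$ is supported in the interior of a core and $\nu\chi=0$ on $\pM$.
(Take bump functions independent of $x_n$ near $x_n=0$, and divide by their sum.)
Let $\{\beta_j\}$ list the forms $\beta_{e_i}$ and $\beta_{e_i,j}$ of these
boxes. Every choice below is a regular linear function of $\Phi$.

\emph{Step 1: reduction to $H^{l+1}$.} Consider a term $\nabla_V\phi$ of
$\pi\Phi$, where $V$ is tangent to $\pM$ and $\nabla_\nu\phi=0$. Replacing $\phi$
by $\chi\phi$, we may work in one core. For $j<n$ let $a_j$ be the $1$-form dual
to $(\nabla_j\phi)\partial_n-(\nabla_n\phi)\partial_j$. It is Dirichlet. The
second derivatives of $\phi$ cancel in $d^*a_j$, so $a_j\in D^l$. If
$V=\sum V^j\partial_j$, then
\[
\nabla_V\phi=\sum_{j<n}\langle V^jdx_n,a_j\rangle-\langle V^ndx_1,a_1\rangle .
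\]
Since $V^n=0$ on $\pM$, each term has the form $\langle\theta,a\rangle$ with
$\theta$ a smooth real Dirichlet form and $a\in D^l$. By \eqref{cas},
\[
\langle\theta,a\rangle=\sum_i[\theta e_i\cdot[a,e_i]].
\]
Expand $\theta e_i$ in the forms $\beta_j$, and move the coefficients to the
second factor. As $D^l$ is preserved by smooth endomorphisms of $\kk_P$, we
obtain $\langle\theta,a\rangle=\sum[\beta_j\cdot b_j]$ with $b_j\in D^l$. Now
$b_j=\Pi b_j+Wd^*b_j$, and $Wd^*b_j\in H^{l+1}$. Altogether,
\[
\pi\Phi=\sum_j[\beta_j\cdot\alpha_j]+f_1,\qquad \alpha_j\in N^l,\quad
f_1\in H^{l+1}.
\]

\emph{Step 2: removal of the boundary term.} For each $\chi$ put
$\tau=\gamma^{3/2}\chi Tf_1$, viewed in $H^{l-1/2}(\mathbb R^{n-1})$. Let
$\Lambda=1-\sum_{j<n}\partial_j^2$ and $\Psi=e^{-x_n^2\Lambda}\Lambda^{-1}\tau$.
Then $\Psi$ lies in $H^{l+2}$ of the half-space, and $\partial_n\Psi=0$ on
$\{x_n=0\}$. Let $\tilde\chi$ be a cutoff supported in the core, equal to $1$ on
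the support of $\chi$, with $\partial_n\tilde\chi=0$ on $\{x_n=0\}$. Apply Lemma
\ref{local} to
\[
\phi_0=\tilde\chi\Psi+\sum_{j<n}\partial_j\tilde\chi\,\partial_j\Psi,\qquad
\phi_j=-\tilde\chi\,\partial_j\Psi .
\]
Here $u=\tilde\chi\Lambda\Psi$ has boundary value $\tau$. For the resulting
$\alpha\in N^l$, equations \eqref{Tid} and \eqref{cas} give
\begin{align*}
T\sum_i[\beta_{e_i}\cdot W[\beta_{e_i}\cdot\alpha]]
&=-\sum_i[\beta_{e_i}(\nu),[\beta_{e_i}\cdot\alpha]]\\
&=-\gamma^{-3/2}\sum_i[e_i,[e_i,\tau]]=\chi Tf_1 .
\end{align*}
The sections $[\beta_{e_i}\cdot W[\beta_{e_i}\cdot\alpha]]$ lie in $H^{l+1}$.
Subtracting them from $f_1$, for all $\chi$, leaves $f_2\in H^{l+1}$ with
$Tf_2=0$.

\emph{Step 3: the kernel of $T$.} We have $T(\chi f_2)=0$, so
$\partial_n(\gamma\chi f_2)=0$ on $\{x_n=0\}$ by \eqref{Tbox}. For each $i$,
apply Lemma \ref{local} with $\phi_0=-[e_i,\gamma\chi f_2]$ and the other
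$\phi_j$ zero. The resulting $\alpha_i\in N^l$ satisfy
$\sum_i[\beta_{e_i}\cdot\alpha_i]=\chi f_2$ by \eqref{cas}. Sum over $\chi$ and
collect the terms from the three steps.
\end{proof}

\subsection{The Construction of Horizontal Paths}
Put $J=W\pi$. This map is regular from $X^l$ to $D^l$, and also from $X^l$ to
$H^{l+1}_{Dir}$. Let $Z^l=N^l\times X^l$ and $\iota(h,\Phi)=h+J\Phi$. Then
$d^*\iota(h,\Phi)=\pi\Phi$, so $\iota$ is a bounded map of $Z^k$ onto $E^k$, and
is therefore open.

For $l\ge k$ and $0<\lambda\le1$, we use on each scale the norm
\[
|\cdot|=\max(\|\cdot\|_k,\ \lambda\|\cdot\|_l).
\]
Regular linear maps and tame bilinear maps are bounded in these norms, with
constants that depend on $l$ \emph{but not on $\lambda$}. For $l=k$ the norm is
just $\|\cdot\|_k$.

\begin{lemma}\label{step}
There is $\eps_*>0$ with the following property. To each $0<\eps\le\eps_*$ and
each $z\in Z^k$ with $\|z\|_k\le\eps^5$ one can assign $z'\in Z^k$ and a smooth
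path $a:[0,1]\to D^k$ from $\iota z$ to $\iota z'$, constant near its ends, such
that $B+a$ is horizontal and:
\begin{enumerate}
\item[(i)] if $z\in Z^l$, then $z'\in Z^l$ and $a$ is smooth as a path in $D^l$;
\item[(ii)] for all $l\ge k$ and $m\ge0$ there are $C,\eps_{l,m}>0$, independent
of $\lambda$, such that $\eps\le\eps_{l,m}$ and $|z|\le\eps^5$ imply
\[
|z'|\le C\eps^6,\qquad |\partial_t^sa(t)|\le C\eps\quad(0\le s\le m).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Choose disjoint open intervals $I_j\subset(0,1)$, one for each $\beta_j$, and
nonzero real $p_j\in C_c^\infty(I_j)$. The functions $1,p_j,p_j^2$ are linearly
independent on $I_j$. So there are $q_j,r_j\in C_c^\infty(I_j)$ with
\[
\int p_j\dot q_j=\tfrac12,\quad\int p_j^2\dot q_j=0,\quad
\int p_j\dot r_j=0,\quad\int p_j^2\dot r_j=\tfrac13 .
\]
Let $\eta(t)$ be smooth, equal to $1$ near $0$ and to $0$ near $1$. For
$z=(h,\Phi)$ define two paths of horizontal forms,
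\[
p=\sum_jp_j\beta_j,\qquad
w=\eta h-\sum_j\big(\eps^{-1}q_jR_j\Phi+\eps^{-2}r_jS_j\Phi\big).
\]
We look for a path $\xi$ in $X^k$ and set
\[
c=w+J\Big(\Phi+\int_0^t\xi\Big),\qquad a=\eps p+c .
\]
The equation to be solved is $\xi=Q(a,\dot a)$. It implies \eqref{gauss}, since
$d^*\dot a=\pi\xi$. The $p_j$ have disjoint supports and $Q$ is antisymmetric, so
$Q(p,\dot p)=0$. The equation becomes
\begin{equation}\label{fix}
\xi=\eps\big(Q(p,\dot c)-Q(\dot p,c)\big)+Q(c,\dot c).
\end{equation}

\emph{Existence.} Suppose $|z|\le\eps^5$, and measure paths in the $C^m$ norms
built from $|\cdot|$. On the ball of radius $\eps^3$ in $C^m([0,1];X^l)$ we have
$c=O(\eps^3)$ in $C^{m+1}$. So the right side of \eqref{fix} is $O(\eps^4)$ and
has Lipschitz constant $O(\eps)$. For $\eps\le\eps_{l,m}$ there is a unique fixed
point in the ball, and it is $O(\eps^4)$. We define $\xi$ by the case $l=k$,
$m=0$. By uniqueness, the fixed points for other $l,m,\lambda$ coincide with it.
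This gives the bound on $a$ in (ii).

For small $\eps_*$ the operator $1-Q(a,J\,\cdot\,)$ is invertible on $X^k$, and
\[
\xi=(1-Q(a,J\,\cdot\,))^{-1}Q(a,\eps\dot p+\dot w).
\]
Hence $\xi$ is smooth in $t$ and vanishes near $t=0$ and $t=1$.

\emph{The endpoint.} Integrate \eqref{fix}, by parts in the second term. Since
$\dot c=\dot w+J\xi$,
\[
\int_0^1\xi=2\eps\int_0^1Q(p,\dot w)+2\eps\int_0^1Q(p,J\xi)+O(\eps^6).
\]
Because $c-w=O(\eps^4)$ in $C^1$, equation \eqref{fix} also gives
\[
\xi=\eps\big(Q(p,\dot w)-Q(\dot p,w)\big)+O(\eps^5),
\]
which we substitute in the last integral. The term $\eta h$ of $w$ contributes
$O(\eps^6)$. A term $q(t)\alpha$ of $w$ with $q\in C_c^\infty(I_j)$ contributes
\[
2\eps\,Q(\beta_j,\alpha)\int p_j\dot q
+3\eps^2\,Q(\beta_j,JQ(\beta_j,\alpha))\int p_j^2\dot q ,
\]
where we used $\int p_j(p_j\dot q-\dot p_jq)=\frac32\int p_j^2\dot q$. By the
choice of $q_j$ and $r_j$, the element
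\[
\Phi'=\int_0^1\xi+\sum_jQ(\beta_j,R_j\Phi)+\sum_jQ(\beta_j,JQ(\beta_j,S_j\Phi))
\]
is therefore $O(\eps^6)$. By \eqref{gen}, $\pi\Phi'=\pi(\Phi+\int_0^1\xi)$. So
$a(1)=\iota z'$ with $z'=(0,\Phi')$, and (ii) is proved.

\emph{Regularity.} Let $z\in Z^l$, and suppose $\xi$ is smooth in $X^s$ for some
$k\le s<l$. Then $a$ is smooth in $H^{s+1}_{Dir}$, and
$d^*a=\pi\Phi+\int_0^t[a\cdot\dot a]$ is smooth in $H^{s+1}$. Thus $a$ is smooth
in $D^{s+1}$, and $\xi=Q(a,\dot a)$ is smooth in $X^{s+1}$. Induction gives (i).
\end{proof}

\begin{proposition}\label{open}
If $\eps$ is small and $\|z\|_k\le\eps^5$, then $B+\iota z$ is joined to $B$ by a
smooth horizontal path in $\CC^k$ that stays within $C\eps$ of $B$. If $z$ is
smooth, the path is smooth on $[0,1]\times M$.
\end{proposition}
\begin{proof}
Put $\eps_i=2^{-i}\eps$ and $z_0=z$. Apply Lemma \ref{step} to $(\eps_i,z_i)$ to
get a path $a_i$ and $z_{i+1}=z_i'$. This can be repeated indefinitely, because
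$\|z_{i+1}\|_k\le C\eps_i^6\le\eps_{i+1}^5$ when $32C\eps\le1$. Run through $a_i$
on the interval $[1-\frac1{i+1},1-\frac1{i+2}]$, and set $a(1)=0$.

Suppose $z\in Z^l$. By (i), every $z_i$ lies in $Z^l$, and $a$ is smooth in $D^l$
on $[0,1)$. Given $m$, choose $i_0$ so that $\eps_{i_0}\le\eps_{l,m}$ and
$32C\eps_{i_0}\le1$, with $C$ from (ii). Then choose $\lambda$ so small that
$|z_{i_0}|\le\eps_{i_0}^5$. By (ii) and induction, $|z_i|\le\eps_i^5$ for all
$i\ge i_0$. On the $i$-th interval, $a$ and its first $m$ derivatives are thus
$O(i^{2m}2^{-i})$ in $D^l$. So $a$ is smooth in $D^l$ on $[0,1]$, with all
derivatives zero at $t=1$. Take $l=k$ for the first assertion and all $l$ for the
second.
\end{proof}

\subsection{The Holonomy Group}\label{s:hol}
\begin{theorem}\label{main}
Any two smooth connections in $\CC^k$ are joined by a horizontal path that is
smooth on $[0,1]\times M$. For arbitrary $A,A'\in\CC^k$, we have $A\sim A'$ if
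and only if $d_A^*(A'-A)\in\FF^k$.
\end{theorem}
\begin{proof}
A smooth Dirichlet form $a$ equals $\iota z$ for $z=(\Pi a,(d^*a,0,\dots,0))$,
and $\|z\|_k\le C\|a\|_{H^{k+2}}$. By Proposition \ref{open}, all smooth
connections $H^{k+2}$-close to $B$ are joined to $B$ by smooth horizontal paths.
Such paths can be concatenated smoothly after reparametrization. Since $B$ was an
arbitrary smooth connection, the resulting equivalence classes are open in the
affine space of smooth connections in $\CC^k$. That space is connected, which
proves the first assertion.

Next we show that the $\sim$-class of $B$ is exactly $B+E^k$. It is contained in
$B+E^k$ by Proposition \ref{nec}. Conversely, let $A\in B+E^k$. By \eqref{lift}
and Proposition \ref{nec}, $A\sim B\cdot g=B+b$ for some $g\in\GG^{k+1}$ and
$b\in E^k$. Smooth elements are dense in $N^k$, by applying $\Pi$, and in $X^k$,
by solving Neumann problems with smooth data. So there are smooth $b_i\to b$ in
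$E^k$. By \eqref{equiv} and \eqref{shift}, with $c_i=b_i-b$,
\[
(B+b_i)\cdot g^{-1}=B+\Ad(g)c_i,\qquad
d^*\Ad(g)c_i=\Ad(g)\big(d^*c_i-[b\cdot c_i]\big).
\]
Lemmas \ref{mult} and \ref{prod} show that $\Ad(g)c_i\to0$ in $E^k$. Since
$\iota$ is open, Proposition \ref{open} gives $(B+b_i)\cdot g^{-1}\sim B$ for
large $i$. Therefore $A\sim B\cdot g\sim B+b_i\sim B$, the last step by the first
assertion.

Finally let $A,A'$ be arbitrary, and put $c=A'-A$. Both conditions in the theorem
are gauge invariant, by \eqref{equiv} and Lemma \ref{mult}. By \eqref{lift} we
may therefore assume $A\sim B$, that is, $A=B+a$ with $a\in E^k$. Then $A\sim A'$
if and only if $d^*c\in\FF^k$. Now $d_A^*c=d^*c-[a\cdot c]$ and
$[a\cdot c]\in H^k$. If either $d^*c$ or $d_A^*c$ lies in $\FF^k$, then
$c\in D^k$, so $[a\cdot c]\in\FF^k$ by Lemma \ref{prod}, and the other lies in
$\FF^k$ too.
\end{proof}

\begin{theorem}\label{hol}
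For every $A\in\CC^k$,
\[
\Hol(A)=\{g\in\GG^{k+1}:d_A^*(g^{-1}\nabla_Ag)\in\FF^k\},\qquad
\Hol^0(A)=\Hol(A)\cap\GG_0^{k+1},
\]
where $\GG_0^{k+1}$ is the identity component. These are proper dense subgroups
of $\GG^{k+1}$ and $\GG^{k+1}_0$ respectively. If $A$ is smooth, then
\[
\GG^{k+3}\subsetneq\Hol(A)\subsetneq\GG^{k+2},
\]
and every smooth $g\in\GG^{k+1}$ is the holonomy of a horizontal path that is
smooth on $[0,1]\times M$.
\end{theorem}
\begin{proof}
The formula for $\Hol(A)$ and the last assertion are Theorem \ref{main} with
$A'=A\cdot g$. Since $\CC^k$ is contractible, a path from $A$ to $A\cdot g$
projects to a null-homotopic loop exactly when $g\in\GG_0^{k+1}$. This gives the
formula for $\Hol^0(A)$.

Let $A=B$ be smooth, and put $f(g)=d^*(g^{-1}\nabla g)$. If $g\in\GG^{k+3}$, then
$f(g)\in H^{k+1}\subset\FF^k$. If $g\in\GG^{k+1}$ and $f(g)\in H^k$, then
\[
\Delta g=gf(g)-\langle\nabla g,g^{-1}\nabla g\rangle\in H^k,
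\]
so $g\in\GG^{k+2}$ by Dirichlet regularity. The map $\phi\mapsto f(\exp\phi)$
from $H^{k+2}\cap H^1_0$ to $H^k$ has derivative $\Delta$ at $0$, so its image
contains a neighborhood of $0$. Small elements of $\FF^k\setminus H^{k+1}$ and of
$H^k\setminus\FF^k$ show that both inclusions are strict, and that
$\Hol^0(B)\ne\GG_0^{k+1}$.

Smooth gauge transformations are dense in $\GG^{k+1}$: approximate $g-e$ by
smooth matrix-valued sections vanishing on $\pM$, add $e$, and project fiberwise
to the nearest point of $K$. So $\Hol(B)$ is dense, and $\Hol^0(B)$ is dense in
the open subgroup $\GG_0^{k+1}$. For general $A$, \eqref{lift} shows that
$\Hol(A)$ and $\Hol^0(A)$ are conjugate to these groups.
\end{proof}

Semisimplicity cannot be dropped. By \eqref{gauss}, the component of
$d_A^*(A'-A)$ in the center of $\kk$ vanishes whenever $A\sim A'$.

\subsection{Closed Manifolds}\label{s:closed}
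Now let $M$ be closed and connected, with $n\ge2$ and $k>n/2+1$ as before. Let
$\mathcal U$ be a connected, open, gauge invariant set of $H^k$ connections, none
of which has a nonzero parallel section of $\kk_P$. The generic connections of
\cite{NR} form such a set; see also \cite{Si}. On $\mathcal U$ the Green operator
$G_A$ exists, and we define $\Hol(A)$ as before, using paths in $\mathcal U$.

\begin{theorem}\label{closed}
Two connections $A,A'\in\mathcal U$ are joined by a horizontal path in
$\mathcal U$ if and only if $d_A^*(A'-A)\in H^k$. If both are smooth, the path
can be taken smooth on $[0,1]\times M$. For smooth $A\in\mathcal U$ we have
$\Hol(A)=\GG^{k+2}$.
\end{theorem}
\begin{proof}
Fix a smooth $B\in\mathcal U$ and omit all boundary conditions. The $V_i$ now
generate all vector fields, so Lemma \ref{crit} gives $\FF^l=H^l$ together with a
regular right inverse of $\pi$. Only Proposition \ref{linear} needs a new proof.
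The later arguments then apply unchanged: the paths of Proposition \ref{open}
stay near $B$, and the smooth connections in $\mathcal U$ are joined in
$\mathcal U$ by polygons with smooth vertices.

Work in any chart, with components defined as before. Let $i\ne j$, let $u$ be a
smooth compactly supported $\kk$-valued function, and let $\omega$ be a large
imaginary number. Let $\alpha_\omega(u)$ be the complex form whose nonzero
components are
\[
u^i=e^{\omega x_j}u,\qquad
u^j=e^{\omega x_j}\sum_{s=1}^{2k}(-\omega)^{-s}\nabla_j^{s-1}\nabla_iu .
\]
The divergence telescopes to $\omega^{-2k}e^{\omega x_j}\nabla_j^{2k}\nabla_iu$.
So in $H^k$ we have $\Pi\alpha_\omega-\alpha_\omega=O(|\omega|^{-k-1})$, while
$\alpha_\omega=O(|\omega|^k)$. This has two consequences. First, at a point with
$x_j=0$ the real part of $\Pi\alpha_\omega(u)$ tends to the form dual to
$\mu^{-1}u\,\partial_i$. Hence finitely many smooth horizontal forms $\beta_j$
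span every fiber of $T^*M\otimes\kk_P$. Second,
\[
[\Pi\alpha_\omega(u)\cdot\overline{\Pi\alpha_\omega(u')}]\longrightarrow
\mu^{-2}g_{ii}[u,u']\quad\text{in }H^k .
\]
By \eqref{cas} and a partition of unity, the span $\mathcal L$ of the products
$[\beta\cdot\alpha]$ of smooth horizontal forms is dense in $H^k$.

By the first consequence, Step 1 of Proposition \ref{linear} applies. It gives
\[
(1-S)f=\sum_j[\beta_j\cdot R_jf],
\]
with regular maps $R_j:H^l\to N^l$ and $S:H^l\to H^{l+1}$. Since $S$ is compact
on $H^k$, there is a bounded finite rank operator $F:H^k\to\mathcal L$ with
$\|S-F\|<1$ on $H^k$. Then $1-S+F$ is invertible on $H^k$. Its inverse is
regular, because $S-F$ gains a derivative. After adding finitely many forms to
the list $\{\beta_j\}$, we have $(1-S+F)f=\sum_j[\beta_j\cdot R'_jf]$ with
regular $R'_j$. Taking $f=(1-S+F)^{-1}\pi\Phi$ yields \eqref{gen} with $S_j=0$.

Finally, for smooth $A$ the condition $d_A^*(g^{-1}\nabla_Ag)\in H^k$ is
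equivalent to $g\in\GG^{k+2}$, by the formula for $\Delta g$ in the proof of
Theorem \ref{hol}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} A. Agrachev and M. Caponigro, Controllability on the group of
diffeomorphisms, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009),
2503--2509.
\bibitem{Ar} S. Arguill\`ere, Sub-Riemannian geometry and geodesics in Banach
manifolds, arXiv:1601.00827.
\bibitem{G3} W. E. Gryc, On the holonomy of the Coulomb connection over
3-manifolds with boundary, arXiv:math/0608507.
\bibitem{G} W. E. Gryc, On the holonomy of the Coulomb connection over manifolds
with boundary, arXiv:math/0610346.
\bibitem{IMOT} P. Isett, Y. Mao, S.-J. Oh and Z. Tao, Integral formulas for
under/overdetermined differential operators via recovery on curves and the
finite-dimensional cokernel condition I: General theory, arXiv:2509.04617.
\bibitem{KM} M. Khajeh Salehani and I. Markina, Controllability on
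infinite-dimensional manifolds, arXiv:1209.1796.
\bibitem{Ma} A. Marini, Dirichlet and Neumann boundary value problems for
Yang--Mills connections, \emph{Comm. Pure Appl. Math.} 45 (1992), 1015--1050.
\bibitem{NR} M. S. Narasimhan and T. R. Ramadas, Geometry of $SU(2)$ gauge
fields, \emph{Comm. Math. Phys.} 67 (1979), 121--136.
\bibitem{Si} I. M. Singer, Some remarks on the Gribov ambiguity, \emph{Comm.
Math. Phys.} 60 (1978), 7--12.
\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations}, Vols. I and
III, Springer, 1996.
\end{thebibliography}
\end{document}
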